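# Convergence and rate optimality of the AAA algorithm on the disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the AAA algorithm, with least squares taken over the unit circle, converges geometrically in $H^2$ for every function analytic on the closed unit disk. Its approximants never have poles in that disk. If the greedy step locates the largest error on a randomly rotated grid, then almost surely the whole sequence converges at the rate of best rational approximation. On arbitrary finite sample sets, we prove a near-best bound for AAA with randomized weights. We also prove that minimal rational interpolation converges locally uniformly for every operator with compact resolvent, normal or not, and that its greedy version is near-optimal relative to Kolmogorov widths.

## 1. Introduction

### 1.1 The algorithms

Let $f$ take values in a complex Hilbert space $V$ with norm $|\cdot|$. The classical case is $V=\mathbb C$. A rational function has degree at most $k$ if it equals $P/Q$, where $P$ is a $V$-valued polynomial and $Q$ a scalar polynomial, both of degree at most $k$. Write $f[x,y]=(f(x)-f(y))/(x-y)$ and $f[x,x]=f'(x)$.

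For distinct *support points* $z_1,\dots,z_m$ and $v\in\mathbb C^m$, put
$$
d_v(z)=\sum_j\frac{v_j}{z-z_j},\qquad n_v(z)=\sum_j\frac{v_jf(z_j)}{z-z_j},\qquad L_v=fd_v-n_v=\sum_jv_jf[\cdot,z_j].
$$
Step $m$ of the **AAA algorithm** [NST, DNT] does three things:

1. It chooses a unit vector $w$ minimizing the $L^2$ norm of $L_w$ on the approximation set.
2. It forms $r_m=n_w/d_w$, of degree at most $m-1$, with common factors cancelled.
3. It places $z_{m+1}$ where the error $e_m=f-r_m$ is largest.

Pradovera's **minimal rational interpolation** (MRI) [P1] approximates a Hilbert-valued map $u$. In its diagonal barycentric form [P2], it uses the same quotient with a unit vector $w$ minimizing $|\sum_jw_ju(z_j)|$.

Thus the AAA weights are the MRI weights of the map $u(\lambda)=f[\cdot,\lambda]$. The residues of this map are multiples of Cauchy kernels, which are far from orthogonal. Moreover the degree grows and the points are chosen greedily. This is the combination of difficulties left open in [P1].

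### 1.2 Previously known results

For MRI, [P1] gives convergence rates when the denominator degree is fixed. For growing degree it proves convergence in capacity, assuming simple poles with orthogonal residues. It remarks that without strong hypotheses such results "do not appear to be possible" for non-orthogonal residues, and it leaves greedy sampling open.

For AAA, the best convergence results I know are those of Denisov and Yattselev [DY]. On a real interval, they show that AAA approximants to Nevanlinna–Pick functions and Pólya frequency series are multipoint Padé approximants. They deduce convergence for the first class and for a subclass of the second. Their method rests on total positivity.

To my knowledge, no convergence theorem for general analytic functions was known on any domain. In practice AAA is near-best, but "the reasons for its success are not fully understood" [T]. The natural analogy is discouraging, since diagonal Padé approximants of an entire function can diverge everywhere except at the origin [W].

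### 1.3 New results

Let $\mathbb D$ be the open unit disk and $\mathbb T$ its boundary. Let $\|\cdot\|$ be the $L^2$ norm for normalized arc length on $\mathbb T$. A function is analytic on a closed set if it is analytic near that set. In Theorems 1 and 2(a)–(c), $w$ is any unit minimizer of $\|L_w\|$.

**Theorem 1 (convergence).** *Let $f$ be analytic on $\overline{\mathbb D}$, and let $z_1,\dots,z_m$ be any distinct points of $\mathbb T$.*

*(a) The function $r_m$ has no poles in $\overline{\mathbb D}$ and interpolates $f$ at every $z_j$.*

*(b) For every $v\in\mathbb C^m$, we have $\|(f-r_m)d_v\|\le2\|fd_v-n_v\|$.*

*(c) If $f$ is analytic with $|f|\le M$ on $|z|\le\rho$, where $\rho>1$, then*
$$
\|f-r_m\|\le\frac{4M}{\rho-1}\Big(\frac{2\rho}{1+\rho^2}\Big)^{m-1}.
$$
*If $f$ is meromorphic in $\mathbb C$, then $\|f-r_m\|^{1/m}\to0$.*

So AAA converges in $H^2$, locally uniformly in $\mathbb D$, and almost everywhere on $\mathbb T$, however the support points are chosen. Part (b) says that $r_m$ is within a factor 2 of every competing barycentric interpolant, measured in that competitor's own weighted norm.

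The greedy step improves the rate to the best possible. Assume that $f$ is not rational, and put
$$
q=\limsup_{n\to\infty}\Big(\inf_{\deg r\le n}\|f-r\|\Big)^{1/n},\qquad E_n=\inf_{\deg r\le n}\max_{\mathbb T}|f-r|,
$$
where $r$ has no poles in $\overline{\mathbb D}$.

The map $v\mapsto L_v$ is injective. Choose $v^1,\dots,v^m$ so that the $L_{v^i}$ are orthonormal, and define
$$
\varepsilon_m(\lambda)=\min\{\|L_v\|:d_v(\lambda)=1\}=\Big(\sum_i|d_{v^i}(\lambda)|^2\Big)^{-1/2}. \tag{1}
$$
This function extends continuously by $0$ to the support points. It can be read off from the singular value decomposition that AAA already computes.

We consider three forms of the greedy step.

- **Exact rule.** The point $z_{m+1}$ maximizes $|e_m|$ on $\mathbb T$.
- **Grid rule.** It maximizes $|e_m|$ on $X_m$, the set of $N_m$-th roots of unity rotated by a fresh uniform random angle. Here $N_m$ is even, $N_m/m\to\infty$, and $\log N_m=o(m)$.
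- **Capped rule.** It maximizes $\min(|e_m|,\kappa_m\varepsilon_m)$ on $\mathbb T$, where $\kappa_m\ge2\sqrt m$ and $\log\kappa_m=o(m)$.

Ties are broken by any fixed measurable rule. Write $\eta_m=|e_m(z_{m+1})|$. Under the grid rule this is the error used in the stopping test.

**Theorem 2 (optimal rate).** *Let $f$ be analytic on $\overline{\mathbb D}$ and not rational.*

*(a) Under the capped rule always, and under the grid rule almost surely,*
$$
\limsup_{n\to\infty}\|f-r_n\|^{1/n}=q. \tag{2}
$$
*Under the grid rule, also $\limsup\eta_n^{1/n}\le q$ almost surely.*

*(b) Let $\Delta_m$ be the smaller of $1$ and the distance from $\mathbb T$ to the poles of $r_m$. Under the exact rule, (2) holds provided $\{m:\Delta_m<e^{-\alpha m}\}$ has density zero for every $\alpha>0$. If $\log(1/\Delta_m)=o(m)$, then (2) holds in the uniform norm too.*

*(c) Let $f$ be analytic with $|f|\le1$ on $|z|\le\rho$. Use the grid rule with a fixed even size $N_m=N\ge N_0(\rho)$. For each $n$, with probability at least $1-4^{-n}$,*
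$$
\Big(\prod_{m=1}^n\frac{\eta_m}{E_{m-1}+\rho^{-N/2}}\Big)^{1/n}\le C_\rho\sqrt n\,N^2 .
$$

*(d) Let $V=\mathbb C$ and $N_m=2m^2$. Let $w$ instead minimize the finite sum of $|L_w|^2$ over the $N_m$-th roots of unity. Under the grid rule, this fully discrete algorithm satisfies $\limsup\eta_n^{1/n}\le q$ almost surely.*

No rational approximants of the same degrees without poles in $\overline{\mathbb D}$ can improve on (2). In particular, (2) includes the doubled exponent, or "factor of 2", discussed in [T] whenever best approximation has it.

For other sets we change one line of the original discrete algorithm. Let $Z\subset\mathbb C$ have $N\ge2$ points and diameter $D$. Let $f$ be scalar and analytic near $Z$; any data can be extended in this way. Fix $z_1\in Z$ and put $\delta=\operatorname{dist}(z_1,Z\setminus\{z_1\})$.

Let $A_m=(f[x,z_j])$ be the usual Loewner matrix, with rows $x\in Z\setminus\{z_1,\dots,z_m\}$. In place of its last singular vector take
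$$w=A_m^+\xi_m,$$
where $A_m^+$ is the pseudoinverse and $\xi_m$ is a fresh standard complex Gaussian vector. Let $z_{m+1}$ maximize $|e_m|$ over the remaining points of $Z$, with maximum $\eta_m$. If $A_m$ has a nontrivial kernel, the linearized residual can be made zero. In that case stop, and put $\eta_j=0$ for $j\ge m$.

**Theorem 3 (arbitrary sets).** *Let $E'_k=\inf_r\max_{x,y\in Z}|(f-r)[x,y]|$, the infimum being over $r$ of degree at most $k$ without poles in $Z$. For each $n$, with probability at least $1-2^{-n}$,*
$$
\Big(\prod_{m=1}^n\eta_m\Big)^{1/n}\le\frac{12N^{5/2}D^2}{\delta}\Big(\prod_{m=1}^nE'_{m-1}\Big)^{1/n}.
$$

If $f$ is analytic on the closed $h$-neighborhood of $Z$, Cauchy's estimate bounds $E'_k$ by $4/h$ times the best uniform error there.

Finally we return to MRI. Let $A$ be a closed operator on $V$ with compact resolvent. Let $b\in V$, and suppose $u(\lambda)=(A-\lambda)^{-1}b$ is not rational. The orthogonal-residue class of [P1] corresponds to normal $A$. Let $u_m$ be the MRI approximant of §1.1 with $m$ support points. In the notation of [P1], its denominator is normalized by $\sum_j|Q(z_j)/\omega'(z_j)|^2=1$, where $\omega=\prod_j(z-z_j)$.

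**Theorem 4 (MRI without orthogonality).** *For each $m$, take any $m$ distinct support points in a fixed bounded subset of the resolvent set. Let $K$ be a compact subset of the resolvent set.*

*(a) For large $m$, $u_m$ has no poles in $K$, and $(\max_K|u-u_m|)^{1/m}\to0$.*

*(b) Suppose the support points form one sequence in $K$, and for all large $m$ the point $z_{m+1}$ maximizes the residual $|(A-\lambda)u_m(\lambda)-b|$ on $K$. Let $W_k$ be the Kolmogorov $k$-width of $u(K)$. Then there are $C$ and $m_0$ such that, for all $n\ge m_0$,*
$$
\Big(\prod_{m=m_0}^n\frac{\max_K|u-u_m|}{W_{m-1}}\Big)^{1/n}\le C\sqrt n .
$$

### 1.4 Scope and credit

Two questions remain open here. For the exact rule, Theorem 1 is unconditional, but the optimal rate and uniform convergence on $\mathbb T$ are proved only under the hypotheses of Theorem 2(b). Section 7 shows the obstacle. Also, I do not prove convergence for singular-vector weights on general sets, including the interval treated in [DY].

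The proof of Theorem 1 adapts zero-reflection arguments from linear prediction and equation-error identification [MR, R]. It uses Pisarenko's device of subtracting the smallest eigenvalue [Pi]. Bounding products of greedy errors by determinants is an idea from reduced basis theory [DPW]. A different randomization, of the support points, appears in [GW].

## 2. Proof of Theorem 1

Write $r=r_m$, $e=f-r$ and $\sigma=\|L_w\|$. Define
$$
\Phi(v)=\|L_v\|^2-\sigma^2|v|^2,\qquad M_v=rd_v-n_v=L_v-ed_v. \tag{3}
$$
The Hermitian form $\Phi$ is nonnegative and $\Phi(w)=0$. Hence $\Phi(v-tw)=\Phi(v)$ for all $t\in\mathbb C$. Also $M_w=0$, so $M_{v-tw}=M_v$. We claim that
$$
M_v\in H^2\quad\text{and}\quad\|M_v\|^2\le\Phi(v)\qquad\text{for all }v. \tag{4}
$$

Fix $a\in\mathbb D$ with $d_w(a)\ne0$, and put
$$
B(z)=\frac{z-a}{1-\bar az},\qquad k_a(z)=\frac{\sqrt{1-|a|^2}}{1-\bar az}.
$$
The function $k_a$ has norm one and is orthogonal to $BH^2$. Therefore the functions $k_aB^i$, $i\ge0$, are orthonormal.

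Suppose $d_y(a)=0$, and define $y'_j=y_j/B(z_j)$. Then $|y'|=|y|$, because $|z_j|=1$. Comparing poles and residues of rational functions that vanish at infinity gives
$$
d_{y'}=\frac{d_y}{B},\qquad n_{y'}=\frac{n_y}{B}-\frac{(1-|a|^2)n_y(a)}{z-a}.
$$
With $c=-\sqrt{1-|a|^2}\,n_y(a)$, it follows that
$$
L_y=ck_a+BL_{y'},\qquad M_y=ck_a+BM_{y'},\qquad\Phi(y)=|c|^2+\Phi(y'). \tag{5}
$$
The third identity follows from the first by orthogonality.

Start from $v^{(0)}=v$. Given $v^{(i)}$, subtract a multiple of $w$ to obtain $y$ with $d_y(a)=0$. Set $v^{(i+1)}=y'$, and call the constant in (5) $c_i$. By induction,
$$
\Phi(v)=\sum_{i<l}|c_i|^2+\Phi(v^{(l)}),\qquad M_v=\sum_{i<l}c_ik_aB^i+B^lM_{v^{(l)}}.
$$
The first identity shows that $F=\sum_ic_ik_aB^i$ lies in $H^2$, with $\|F\|^2\le\Phi(v)$. Each $M_{v^{(l)}}$ is analytic at $a$, so the second identity shows that $M_v$ and $F$ have the same Taylor series there. Hence $M_v=F$, which proves (4).

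A rational function in $H^2$ has no poles in $\overline{\mathbb D}$. For the $j$-th coordinate vector $v$, we have $M_v=(r-f(z_j))/(z-z_j)$. This proves (a). Part (b) follows from $ed_v=L_v-M_v$ and $\|M_v\|\le\|L_v\|$.

For (c), let $\beta_j(z)=\rho(z-z_j)/(\rho^2-\bar z_jz)$. Then $|\beta_j|=1$ on $|z|=\rho$. On $\mathbb T$, with $x=|z-z_j|^2\le4$,
$$
|\beta_j|^2=\frac{\rho^2x}{(\rho^2-1)^2+\rho^2x}\le\Big(\frac{2\rho}{1+\rho^2}\Big)^2 .
$$
Choose $v$ so that $d_v=(z-z_m)^{-1}\prod_{j<m}\beta_j^{-1}$. On $|z|=\rho$ the decomposition $fd_v=L_v+n_v$ is orthogonal, since $L_v$ is analytic inside while $n_v$ is analytic outside and vanishes at infinity. Integral means of $L_v$ increase with the radius, so $\|L_v\|\le M/(\rho-1)$. On $\mathbb T$ we have $|1/d_v|\le2(2\rho/(1+\rho^2))^{m-1}$. Part (b) gives the stated bound.

Now let $f$ be meromorphic in $\mathbb C$, with no pole on $|z|=\rho$. Let $P$, of degree $k$, be the monic polynomial whose zeros are the poles of $f$ in $|z|<\rho$, with multiplicity. For $m>k$ take
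$$
d_v=P\prod_{j\ge m-k}(z-z_j)^{-1}\prod_{j<m-k}\beta_j^{-1}.
$$
Then $L_v$ is again analytic on $|z|\le\rho$. The same argument gives $\|e_m\|=O((2\rho/(1+\rho^2))^m)$, and $\rho$ can be arbitrarily large. ∎

**Remark.** The proof works for any normalization $\sum\gamma_j|w_j|^2=1$ with $\gamma_j>0$. The substitution $s=(1+z)/(1-z)$ turns AAA on the imaginary axis, with Lebesgue measure, into this form with $\gamma_j=|1-z_j|^{-2}$. Hence every such approximant of a stable proper rational transfer function is stable.

## 3. A volume inequality

In §§3–4, $f$ is not rational. We choose $\rho>1$ and scale $f$ so that it is analytic with $|f|\le1$ on $|z|\le\rho$. Its Taylor coefficients satisfy $|\hat f_j|\le\rho^{-j}$. In this section, constants $C$ depend only on $\rho$.

Let $\Gamma_f=(\hat f_{i+j+1})_{i,j\ge0}:\ell^2\to\ell^2(V)$ be the Hankel operator of $f$, with singular values $s_0\ge s_1\ge\cdots$. Its entries are the Taylor coefficients of $f[x,y]$. We will bound norms of such matrices by summing the norms of their antidiagonals.

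**Lemma 5.** *Let $r$ have degree at most $k$.*

*(a) If $X$ is a rotated set of $N$-th roots of unity, $N$ is even, and $r$ is finite on $X$, then $s_k\le\max_X|f-r|+C\rho^{-N/2}$.*

*(b) If $r$ has no poles in $\overline{\mathbb D}$, then $s_k\le\sqrt J\,\|f-r\|+C\rho^{-J}$ for every integer $J\ge1$.*

*Consequently $s_k\le E_k\le1$ and $\limsup s_n^{1/n}\le q<1$.*

*Proof.* If $r=P/Q$, then $r[x,y]=\sum_{i<k}g_i(x)y^i/Q(y)$ for suitable functions $g_i$. So every matrix of values or of Taylor coefficients of $r[x,y]$ has rank at most $k$.

(a) Put $J=N/2$. Split $X=X'\cup X''$ so that $z^J=\zeta$ on $X'$ and $z^J=-\zeta$ on $X''$. For a function $g$, let $\Lambda_g=J^{-1}(g[x,y])_{x\in X',y\in X''}$.

On either half of the grid, the matrix $J^{-1/2}(x^i)_{x,\;0\le i<J}$ is unitary. Therefore, if $F$ is the degree-$J$ Taylor polynomial of $f$, then $\Lambda_F$ and $\Gamma_F$ have the same nonzero singular values. Also
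$$\frac1{x-y}=\frac1{2\zeta}\sum_{i+j=J-1}x^iy^j,$$
so the matrix $J^{-1}(1/(x-y))$ has norm $1/2$. Hence $\|\Lambda_g\|\le\max_X|g|$.

Since $\Lambda_r$ has rank at most $k$, we get $s_k(\Gamma_F)\le\max_X|F-r|$. Both $\|\Gamma_{f-F}\|$ and $\max_{\mathbb T}|f-F|$ are at most $C\rho^{-J}$, which proves (a).

(b) The first $J$ columns of $\Gamma_{f-r}$ have Hilbert–Schmidt norm at most $\sqrt J\|f-r\|$. The remaining columns of $\Gamma_f$ have operator norm at most $C\rho^{-J}$.

For the consequences, let $N\to\infty$ in (a) and take $J=k^2$ in (b). Taylor polynomials give $q\le1/\rho$. ∎

Fix an integer $\ell_0\ge4$ with $(1+1/\ell_0)^4\le\rho$. For an integer $\ell\ge\ell_0$, put $R=1+1/\ell$. Let $H_R$ be the Hardy space with norm $\|g\|_R^2=\sum|\hat g_j|^2R^{2j}$, and define
$$
\varepsilon_{m,\ell}(\lambda)=\min\{\|L_v\|_R:d_v(\lambda)=1\}\ \ge\ \varepsilon_m(\lambda),
$$
with value $0$ at the support points. The next two propositions concern an arbitrary sequence of distinct points $z_1,z_2,\dots\in\mathbb T$. They do not involve the weights $w$.

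**Proposition 6.** *Let $J\ge1$ be an integer and put $t_i=e^{3J/\ell}s_i+\rho^{-J/2}$. Let $G\subset\{1,\dots,k\}$ have $g$ elements. Let $p\ge0$, $n\ge k+p$, and $\lambda\in\mathbb T\setminus\{z_1,\dots,z_n\}$. Then*
$$
\varepsilon_{n,\ell}(\lambda)^p\prod_{m\in G}\varepsilon_{m,\ell}(z_{m+1})\le(C\ell)^{3(g+p^2)/2}\prod_{i=0}^{g+p-1}t_i. \tag{6}
$$

*Proof.* Let $u(\mu)=f[\cdot,\mu]\in H_R$. We bound from both sides the volume $\mathcal V$ spanned by the $g+p$ vectors
$$
u(z_{m+1})\quad(m\in G),\qquad u^{(i)}(\lambda)/i!\quad(0\le i<p).
$$

*Lower bound.* For a scalar rational function $d$ that vanishes at infinity and has all its poles on $\mathbb T$, set
$$
(\mathcal Ld)(z)=\frac1{2\pi i}\oint_{|t|=\rho}\frac{f(t)d(t)}{t-z}\,dt .
$$
Then $\mathcal Ld_v=L_v$, and $\mathcal L$ maps $(z-\mu)^{-i-1}$ to $u^{(i)}(\mu)/i!$.

For $a\in\mathbb T$, the integral formula gives $\mathcal L(d/(z-a))=T_a\mathcal Ld$, where $T_ah=h[\cdot,a]$. We have $T_a=\sum_{j\ge0}a^jT_0^{j+1}$ and $\|T_0\|\le1/R$ on $H_R$. Thus $\|T_a\|\le\ell$. For $a,\mu\in\mathbb T$ define
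$$
\phi_{a,\mu}(z)=(\mu-a)\frac{z-\mu}{z-a}=(\mu-a)\Big(1+\frac{a-\mu}{z-a}\Big). \tag{7}
$$
Then $\|\mathcal L(\phi_{a,\mu}d)\|_R\le2(1+2\ell)\|\mathcal Ld\|_R\le6\ell\|\mathcal Ld\|_R$.

Let $Y\subset\{z_1,\dots,z_m\}$ omit at least $i+1$ of these points, say $a_0,\dots,a_i$. Let $\mu\in\mathbb T\setminus\{z_1,\dots,z_m\}$. Consider the distance from $u^{(i)}(\mu)/i!$ to the span of $u(Y)$ and the derivatives $u^{(j)}(\mu)$, $0\le j<i$. It equals $\|\mathcal Ld\|_R$ for some
$$
d=(z-\mu)^{-i-1}+(\text{lower-order poles at }\mu)+(\text{simple poles in }Y).
$$
The function $d\prod_{j=0}^i\phi_{a_j,\mu}$ vanishes at infinity and equals $1$ at $\mu$. Its poles are simple and lie among $z_1,\dots,z_m$. It is therefore a $d_v$ admissible in the definition of $\varepsilon_{m,\ell}(\mu)$. So the distance is at least
$$
(6\ell)^{-i-1}\varepsilon_{m,\ell}(\mu). \tag{8}
$$

Apply Gram–Schmidt to our vectors in the order listed. For $u(z_{m+1})$, use (8) with $i=0$ and $a_0=z_1$. For the derivatives at $\lambda$, use (8) with $m=n$, which is allowed because $n-g\ge p$. This gives
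$$
\mathcal V\ge(6\ell)^{-g-p(p+1)/2}\,\varepsilon_{n,\ell}(\lambda)^p\prod_{m\in G}\varepsilon_{m,\ell}(z_{m+1}).
$$

*Upper bound.* Identify $H_R$ isometrically with $\ell^2(V)$. Then $u(\mu)=\Gamma'x(\mu)$, where
$$
\Gamma'=(R^{i+2j}\hat f_{i+j+1})_{i,j},\qquad x(\mu)=(\mu^jR^{-2j})_j.
$$
For $|\mu|\le R$ we have $\|x(\mu)\|^2\le\sum R^{-2j}\le2\ell$.

The leading $J\times J$ block of $\Gamma'$ has $i$-th singular value at most $R^{3J}s_i$. The rest of $\Gamma'$ has norm at most $\sum_{j\ge J}R^{2j}\rho^{-j}\le C\rho^{-J/2}$. Thus $s_i(\Gamma')\le Ct_i$, and
$$
\|u(\mu_1)\wedge\dots\wedge u(\mu_{g+p})\|\le\prod_{i<g+p}C\sqrt\ell\,t_i\qquad\text{whenever all }|\mu_j|\le R.
$$
The wedge product is analytic in each variable. Apply Cauchy's estimate in the last $p$ variables, on disks of radius $1/\ell$ about $\lambda$. This yields
$$
\mathcal V\le\ell^{p(p-1)/2}\prod_{i<g+p}C\sqrt\ell\,t_i .
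$$
Combining the two bounds proves (6). ∎

The derivative vectors let us pass from a bound on a product of errors to a bound at every late step. We need the following condition on the support points.

> **(P)** For every $\ell\ge\ell_0$ and $\alpha>0$, the inequality $\varepsilon_{m,\ell}(z_{m+1})\ge e^{-\alpha m}(s_{m-1}-e^{-m/\alpha})$ holds for all $m$ outside a set of density zero.

**Proposition 7.** *If (P) holds, then $\displaystyle\inf_{\ell}\ \limsup_{n\to\infty}\big(\sup_{\mathbb T}\varepsilon_{n,\ell}\big)^{1/n}\le q$.*

*Proof.* Fix $\tau\in(q,1)$ and $\ell\ge\ell_0$. Put $c=2\log(1/\tau)/\log\rho$. For large $n$ set
$$
p=\lfloor n/\sqrt\ell\rfloor,\qquad\theta=\tau^{n-p},\qquad J=\lceil cn\rceil .
$$
Let $k$ be the least index with $s_k\le\theta$. By Lemma 5, $k\le n-p$ for large $n$. Define
$$
G=\{1\le m\le k:\ \varepsilon_{m,\ell}(z_{m+1})\ge\tfrac12e^{-n/\ell}s_{m-1}\},\qquad g=|G|.
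$$

We claim that $k-g=o(n)$. Given $\gamma>0$, choose $\alpha\le1/\ell$ with $e^{-\gamma/\alpha}<\tau$. For large $n$ and $\gamma n\le m\le k$, we have $e^{-m/\alpha}\le\tau^n/2\le s_{m-1}/2$. Each such $m$ that satisfies the inequality in (P) therefore lies in $G$. So $k-g\le\gamma n+o(n)$, which proves the claim. In particular, $g+p\ge k$ for large $n$.

Since $\rho^{-J/2}\le\theta$, we have $t_i\le2e^{3J/\ell}\max(s_i,\theta)$. Since $s_i\le1$,
$$
\prod_{i<g+p}\max(s_i,\theta)=\theta^{g+p-k}\prod_{m=1}^ks_{m-1}\le\theta^{p-(k-g)}\prod_{m\in G}s_{m-1}.
$$
Insert this in (6), cancel $\prod_{m\in G}s_{m-1}$, and use $g+p\le n$. We obtain
$$
\sup_{\mathbb T}\varepsilon_{n,\ell}^{\,p}\le(C\ell)^{3(n+p^2)/2}\big(4e^{(n+3J)/\ell}\big)^n\,\theta^{p-o(n)} .
$$
Take logarithms and divide by $pn$:
$$
\limsup_n\frac1n\log\sup_{\mathbb T}\varepsilon_{n,\ell}\le\frac{\frac32\log(C\ell)+1+3c}{\sqrt\ell}+\Big(1-\frac1{\sqrt\ell}\Big)\log\tau .
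$$
Let $\ell\to\infty$ and then $\tau\downarrow q$. ∎

## 4. Proof of Theorem 2

Apply Theorem 1(b) to the vectors $v^i$ in (1) and sum the squares. This gives
$$
\|e_m/\varepsilon_m\|^2\le4m. \tag{9}
$$
Hence $\|e_m\|\le2\sqrt m\sup_{\mathbb T}\varepsilon_m$. By Proposition 7, condition (P) implies "$\le$" in (2). The reverse inequality follows from the definition of $q$. So to prove (2) it suffices to verify (P).

Each rule selects a new point. For the exact and capped rules, this holds because $e_m\not\equiv0$ vanishes at the old points. For the grid rule it holds almost surely.

**(a), capped rule.** Let $H=\max_{\mathbb T}\min(|e_m|,\kappa_m\varepsilon_m)$. At each point, either $|e_m|\le H$ or $\kappa_m\varepsilon_m\le H$. By (9),
$$
\|e_m\|^2\le H^2+H^2\kappa_m^{-2}\|e_m/\varepsilon_m\|^2\le2H^2\le2\kappa_m^2\varepsilon_m(z_{m+1})^2 .
$$
Lemma 5(b) with $J=m^2$ gives $s_{m-1}\le\sqrt2\,m\kappa_m\varepsilon_m(z_{m+1})+C\rho^{-m^2}$. This implies (P).

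**(a), grid rule.** The functions $e_m$ and $\varepsilon_m$ are determined before $X_m$ is drawn, and each point of $X_m$ is uniformly distributed. Bounding one term by the sum over $X_m$ and using (9),
$$
\mathbb E\big[\eta_m^2/\varepsilon_m(z_{m+1})^2\,\big|\,X_1,\dots,X_{m-1}\big]\le4mN_m. \tag{10}
$$
By Markov's inequality and the Borel–Cantelli lemma, almost surely
$$
\eta_m\le2m^{3/2}N_m^{1/2}\,\varepsilon_m(z_{m+1})
$$
for all large $m$. Lemma 5(a) gives $\eta_m\ge s_{m-1}-C\rho^{-N_m/2}$. Together these imply (P). The upper bound on $\eta_m$ and Proposition 7 also give $\limsup\eta_n^{1/n}\le q$.

**(b).** Let $Q$ be the reduced denominator of $r_m$. Then $M_v=\sum_jv_jr_m[\cdot,z_j]$ is a polynomial of degree at most $m-2$ divided by $Q$. The scalar functions of this form have the orthonormal basis
$$
k_{a_i}\prod_{j<i}\frac{z-a_j}{1-\bar a_jz},\qquad1\le i\le m-1,
$$
where the $a_i$ are the reflections in $\mathbb T$ of the zeros of $Q$, padded with zeros. On $\mathbb T$ each basis function has squared modulus at most $(1+|a_i|)/(1-|a_i|)\le3/\Delta_m$.

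So (4) gives $|M_v|\le\sqrt{3m/\Delta_m}\,\|L_v\|$ on $\mathbb T$. By Cauchy–Schwarz, $|L_v|\le\sqrt{2\ell}\,\|L_v\|_R$ on $\mathbb T$. Take $v$ attaining $\varepsilon_{m,\ell}(z_{m+1})$ and use $e_md_v=L_v-M_v$. Then
$$
s_{m-1}\le\max_{\mathbb T}|e_m|=\eta_m\le\big(\sqrt{2\ell}+\sqrt{3m/\Delta_m}\big)\,\varepsilon_{m,\ell}(z_{m+1}).
$$
The density hypothesis therefore implies (P). If $\log(1/\Delta_m)=o(m)$, the same inequality and Proposition 7 give the uniform statement.

**(c).** By (10), the product $\prod_{m\le n}\eta_m^2/(4mN\varepsilon_m(z_{m+1})^2)$ has expectation at most $1$. So it is at most $4^n$ with probability at least $1-4^{-n}$. Now apply (6) with $p=0$, $G=\{1,\dots,n\}$ and $\ell=J=N$. In this case $t_i\le e^3(E_i+\rho^{-N/2})$, and the bound follows.

**(d).** Keep $\sigma=\min_{|v|=1}\|L_v\|$ and the form $\Phi$ from (3). Define $M_v$ using the new $r_m$.

The Taylor coefficients of $L_v$ are $O(\sqrt m\,|v|\rho^{-j})$. The discrete root mean square equals $\|\cdot\|$ on polynomials of degree less than $N_m$. So the discrete and continuous norms of $L_v$ differ by $O(\sqrt m\,|v|\rho^{-N_m})$, and
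$$
\nu^2:=\Phi(w)\le Cm\rho^{-2m^2}.
$$
Let $a\in\mathbb D$ with $d_w(a)\ne0$. The identities (5) do not use minimality of $w$. Apply them to $y=v-(d_v(a)/d_w(a))w$. Since $\Phi^{1/2}$ is a seminorm,
$$
\sqrt{1-|a|^2}\,|M_v(a)|\le\Phi(y)^{1/2}\le\|L_v\|+\nu\,|d_v(a)/d_w(a)|. \tag{11}
$$

Each nonzero function among $d_w$, $d_{v^i}$ and $M_{v^i}$ is rational of degree at most $m$. For $M_v=(n_wd_v-n_vd_w)/d_w$, this holds because the double poles in the numerator cancel. Let $S_m$ consist of the support points and the $O(m^2)$ finite zeros and poles of these functions. Put $h=m^{-7}$.

Except with probability $O(m^{-2})$, every $\lambda\in X_m$ satisfies
$$
\operatorname{dist}(\lambda,S_m)\ge4mh,\qquad\sum_i|L_{v^i}(\lambda)|^2\le m^5. \tag{12}
$$
The first bound is a union bound, and the second is Markov's inequality. Thus almost surely (12) holds for all large $m$.

Take $\lambda=z_{m+1}$ and $a=(1-h)\lambda$. By (12), the modulus of each of these rational functions changes by a factor of at most $(1-\frac1{4m})^{-2m}\le2$ between $\lambda$ and $a$. So (11) gives
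$$
|M_{v^i}(\lambda)|\le2h^{-1/2}\big(1+4\nu|d_{v^i}(\lambda)/d_w(\lambda)|\big).
$$
Take the $\ell^2$ norm over $i$ in $e_md_{v^i}=L_{v^i}-M_{v^i}$, and use (1). This gives
$$
\eta_m\le3m^4\varepsilon_m(z_{m+1})+8m^{7/2}\nu/|d_w(\lambda)|.
$$

It remains to bound $d_w(\lambda)$ from below. Write $d_w=Q/\omega$ with $\omega=\prod_j(z-z_j)$, and choose $j$ with $|w_j|\ge m^{-1/2}$. By (12), the support points are separated by at least $cm^{-6}$, for some random $c>0$ independent of $m$. Hence
$$|Q(z_j)|=|w_j\omega'(z_j)|\ge e^{-O(m\log m)}.$$
Each zero $\zeta$ of $Q$ lies in $S_m$, so $|\lambda-\zeta|/|z_j-\zeta|\ge h/3$. Also $|\omega(\lambda)|\le2^m$. Therefore $|d_w(\lambda)|\ge e^{-O(m\log m)}$, and for large $m$
$$
\eta_m\le3m^4\varepsilon_m(z_{m+1})+\rho^{-m^2/2}.
$$
Lemma 5(a) now gives (P), and Proposition 7 finishes the proof. ∎

## 5. Proof of Theorem 3

Suppose $A_m$ is injective. For a remaining point $x\in Z$, put $\varepsilon_m(x)=\min\{|A_mv|:d_v(x)=1\}$.

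Condition on the earlier steps. The number $L_w(x)$ is an entry of $A_mA_m^+\xi_m$, so it is a centered complex Gaussian of variance at most $1$. The number $d_w(x)$ is a centered complex Gaussian of variance $\varepsilon_m(x)^{-2}$.

A standard complex Gaussian $\gamma$ has $\mathbb E|\gamma|^s=\Gamma(1+s/2)$ for $s>-2$. Since $e_m=L_w/d_w$, Hölder's inequality gives
$$
\mathbb E\,\frac{|e_m(x)|}{\varepsilon_m(x)}\le\Gamma(5/2)^{1/3}\,\Gamma(1/4)^{2/3}<3 .
$$
So $\eta_m/\varepsilon_m(z_{m+1})$ has conditional expectation at most $3N$. Define this ratio to be $0$ once the algorithm has stopped. By Markov's inequality, with probability at least $1-2^{-n}$, either the algorithm has stopped by step $n$ or
$$
\prod_{m\le n}\eta_m\le(6N)^n\prod_{m\le n}\varepsilon_m(z_{m+1}). \tag{13}
$$
In the first case there is nothing to prove.

Put $\lambda=z_{m+1}$. For any scalars $c_2,\dots,c_m$, let
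$$
y=f[\cdot,\lambda]-\sum_{j=2}^mc_jf[\cdot,z_j],\qquad d=\frac1{z-\lambda}-\sum_{j=2}^m\frac{c_j}{z-z_j}.
$$
With $\phi=\phi_{z_1,\lambda}$ given by (7), we have $\phi d=d_v$ for some $v$ with $d_v(\lambda)=1$. Moreover
$$
L_v=\phi y+\frac{(\lambda-z_1)^2y(z_1)}{z-z_1}.
$$
Indeed, both sides are analytic near $Z$, and each differs from $fd_v$ by a rational function that vanishes at infinity and has poles only in $Z$.

It follows that $\varepsilon_m(z_{m+1})\le2\sqrt N(D^2/\delta)\|y\|_{\ell^2(Z)}$. Minimize over the $c_j$ and multiply over $m\le n$. The product of the minimal norms is the volume spanned by the columns of
$$\Lambda=(f[x,z_j])_{x\in Z,\ 2\le j\le n+1}.$$
This volume equals $\prod_{i<n}s_i(\Lambda)$.

The corresponding matrix of a rational function of degree at most $i$ has rank at most $i$. Bounding the difference in the Frobenius norm gives $s_i(\Lambda)\le NE'_i$. Substitution in (13) proves the theorem. ∎

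## 6. Proof of Theorem 4

Put $\mathcal R_\lambda=(A-\lambda)^{-1}$, $x_v=\sum_jv_ju(z_j)$, and $(D_\lambda v)_j=v_j/(\lambda-z_j)$. The resolvent identity gives
$$
\mathcal R_\lambda x_v=d_v(\lambda)u(\lambda)-x_{D_\lambda v},\qquad u(\lambda)-u_m(\lambda)=\frac{\mathcal R_\lambda x_w}{d_w(\lambda)}. \tag{14}
$$
Since $u$ is not rational, the first identity shows that $v\mapsto x_v$ is injective. So $\sigma=|x_w|>0$. The residual at $\lambda$ has norm $\sigma/|d_w(\lambda)|$.

In this section let $\varepsilon_m(\lambda)=\min\{|x_v|:d_v(\lambda)=1\}$. Choose $R_0$ so that $K$ and all support points lie in $|z|\le R_0$.

**Step 1: $(\sup_K\varepsilon_m)^{1/m}\to0$.** Choose $R>R_0$ with no spectrum on $|z|=R$. Choose a polynomial $P$, with zeros only in the spectrum, such that $Pu$ is analytic on $|z|\le R$. For $m>\deg P$, take $d_v=P/\omega$. Then
$$x_v=\frac1{2\pi i}\oint_{|t|=R}\frac{u(t)P(t)}{\omega(t)}\,dt .$$
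Hence $\sup_K\varepsilon_m\le C_R\,(2R_0/(R-R_0))^m$, and $R$ can be arbitrarily large.

**Step 2: the unit vectors $\chi_m=x_w/\sigma$ tend weakly to $0$.** Minimality of $w$ gives $\langle x_v,x_w\rangle=\sigma^2\langle v,w\rangle$. Thus $|\langle x_v,\chi_m\rangle|\le\sigma|v|\le|x_v|$.

Fix $\lambda$ in the resolvent set with $|\lambda|>R_0+1$, and let $v$ attain $\varepsilon_m(\lambda)$. Then $|D_\lambda v|\le|v|$. By (14), and by Step 1 applied to $\{\lambda\}$,
$$
|\langle u(\lambda),\chi_m\rangle|\le(\|\mathcal R_\lambda\|+1)\,\varepsilon_m(\lambda)\to0 .
$$
The resolvent set is connected. By the identity theorem, the closed span of these $u(\lambda)$ contains every value of $u$, and hence every $\chi_m$. This proves weak convergence.

Fix $\lambda_0$ in the resolvent set. Since $\mathcal R_{\lambda_0}$ is compact and $\mathcal R_\lambda=(I+(\lambda-\lambda_0)\mathcal R_\lambda)\mathcal R_{\lambda_0}$, we get $\sup_{\lambda\in K}|\mathcal R_\lambda\chi_m|\to0$.

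**Step 3: proof of (a).** Let $\lambda\in K$ not be a support point, and let $v$ attain $\varepsilon_m(\lambda)$. Put
$$t=|d_w(\lambda)|\varepsilon_m(\lambda)/\sigma,\qquad y=w-d_w(\lambda)v.$$
Then $d_y(\lambda)=0$, so $x_{D_\lambda y}=-\mathcal R_\lambda x_y$ by (14). Using $|v|\le\varepsilon_m(\lambda)/\sigma$,
$$
1-t\le|y|\le2R_0|D_\lambda y|\le\frac{2R_0}\sigma|\mathcal R_\lambda x_y|\le2R_0\big(|\mathcal R_\lambda\chi_m|+t\|\mathcal R_\lambda\|\big).
$$
By Step 2, $t$ is bounded below by a positive constant for large $m$, uniformly in $\lambda$. That is,
$$
\sigma/|d_w(\lambda)|\le C\varepsilon_m(\lambda). \tag{15}
$$
With (14), this gives $|u-u_m|\le C\varepsilon_m$. Apply the same bound on a compact neighborhood of $K$ to extend it by continuity to the support points. Step 1 now proves (a).

**Step 4: proof of (b).** By (14), (15) and the greedy rule, $\max_K|u-u_m|\le C\varepsilon_m(z_{m+1})$ for $m\ge m_0$.

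Put $\lambda=z_{m+1}$, and let $h_m>0$ be the distance from $u(\lambda)$ to the span of $u(z_2),\dots,u(z_m)$. Let $y=u(\lambda)-\sum_{j\ge2}c_ju(z_j)$ have norm $h_m$. Define $v$ by $d_v=\phi_{z_1,\lambda}d$ as in §5. The resolvent identity gives
$$x_v=(\lambda-z_1)\big(I+(z_1-\lambda)\mathcal R_{z_1}\big)y.$$
Hence $\varepsilon_m(z_{m+1})\le Ch_m$.

Finally, $\prod_{m\le n}h_m$ is the volume spanned by $u(z_2),\dots,u(z_{n+1})$. The operator with these $n$ columns has singular values $s_i\le\sqrt n\,W_i$, as one sees by projecting the columns onto an $i$-dimensional subspace. So
$$\prod_{m\le n}h_m\le n^{n/2}\prod_{m\le n}W_{m-1}.$$
Absorbing the finitely many positive factors with $m<m_0$ into the constant proves (b). ∎

## 7. The obstacle to uniform bounds on the circle

Theorem 1(c) has no analogue in the uniform norm on $\mathbb T$ that holds for all support points. Take $z_1=1$, $z_2=-1$ and
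$$f(z)=(z^2-1)(1+iz)+tz,\qquad0<t<1.$$
The functions $f[\cdot,1]$ and $f[\cdot,-1]$ have squared norms $4\pm2t+t^2$ and inner product $t^2+2i$. Hence $\sigma^2=2$, and
$$
r_2=t\,\frac{\tau+x}{\tau-x},\qquad x=\frac{z-1}{z+1},\qquad\tau=\frac{t^2-2i}{2+2t+t^2}.
$$
Since $\operatorname{Re}\tau>0$, the pole lies outside $\overline{\mathbb D}$. Also $\|r_2[\cdot,1]\|^2=2+2t+t^2$, so equality holds in (4) for $v=(1,0)$.

However, at the point of $\mathbb T$ where $x=i\operatorname{Im}\tau$, we have $|r_2|\ge4/t$, while $f$ stays bounded as $t\to0$. The error has a tall, narrow spike of bounded $L^2$ norm.

By (9), such spikes occupy very little of the circle. The grid rule almost surely misses exponentially tall ones from some step on, and the capped rule truncates them. Whether they can persistently divert the exact rule, for one fixed analytic function, remains open.
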